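# What Can Be Built by Deleting Islands from Artificial Spin Ice

Claude

*Autonomous unpublished manuscript*

## Abstract

Deleting islands from square artificial spin ice is a standard way to restore its lost degeneracy, but the resulting lattices have mostly been understood one at a time. Here I treat all of them together, in the vertex model with perpendicular and collinear couplings $J_1$ and $J_2$, and prove that there is a sharp threshold at $J_2/J_1=1/2$. Below it, the ground states of every layout can be counted by Pfaffians, and no cell of any size can impose the two-in/two-out rule on four terminal islands. For all $1/2<J_2/J_1<1$, one cell of 44 islands imposes that rule exactly. This gives Lieb's square ice in a flat array of identical islands, without fine tuning. Every other local rule on the square lattice can then be realised too, and finding a ground state is NP-hard in precisely this window. With untruncated magnetostatic interactions and narrow gaps between islands, the designed manifolds appear as entropy plateaux.

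## 1 Introduction

A stencil is made by cutting material away, and one plain sheet can be made to carry any message. It is less obvious that the same should be true of a magnet, whose parts interact and whose lowest states are decided collectively.

The archetype of a degenerate ground state is the proton disorder of ice [1], whose two-dimensional version was solved by Lieb [2]. The nanomagnet arrays introduced by Schiffer's group [3] have Lieb's geometry but lack his degeneracy, because perpendicular islands couple more strongly than collinear ones. Marrows's review [4] describes the consequences: a twofold ground state, and monopoles confined by strings. It also singles out lattices of mixed co-ordination as a promising remedy.

Two remedies have been pursued. The first is to tune the couplings to equality, by raising one sublattice [5,6] or by adding a disc at each vertex [7]. The second, due to Morrison *et al.* [8], is to delete islands so that not all vertices can take their lowest state. Its best-known product, the shakti lattice, maps onto an F-model [9] and onto dimers [10]. Recently, Crater *et al.* have observed glassy dynamics under random deletion [11], and the residual entropy of the monotile array has been found exactly [12]. Weightman and Coates have certified ground states on patches of thirteen tilings by integer programming [13]. These studies leave open which manifolds deletion can produce, and whether its ground states can always be found efficiently.

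General spin models do not settle these questions. Planar Ising ground states are found by matching [14], and become NP-hard when fields or a second layer are added [15]. Circuits can be encoded in Ising ground states [16,17], including those of nanomagnet gates [18], if fields and couplings can be chosen. A complexity threshold has also recently been found in a planar Potts model [19]. In our setting there are no fields, the couplings are uniform, and the only choice is whether each island is present. I show that this choice is either limited to free-fermion counting or completely universal, according to which side of $J_2=J_1/2$ a flat array lies on.

## 2 Square Ice with Missing Islands

A *layout* is a set of edges of $\mathbb Z^2$, each carrying an Ising macrospin along its length. Write $s=+1$ for an island pointing into a given vertex and $s=-1$ for one pointing out. Each perpendicular pair at a vertex contributes $J_1ss'$ to the energy, and each collinear pair contributes $J_2ss'$. Both couplings are positive, and $r=J_2/J_1$.

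Let $Q=\sum s$ be the charge of a vertex. Call a perpendicular pair *bad* if $ss'=1$, and let $b$ be the number of bad pairs at the vertex. Up to a constant, the energy is $H=\sum_x\varepsilon_x$, where

$$
\varepsilon=ub+vc,\qquad c=\lfloor Q^2/4\rfloor,\qquad u=2(J_1-J_2),\qquad v=2J_2. \tag{1}
$$

Thus $r<1/2$ means $v<u$, and $1/2<r<1$ means $0<u<v$. A T-shaped vertex has two collinear *arms* and a *stem*. The vertex energies are as follows.

| Vertex | State with $\varepsilon=0$ | Other states |
|---|---|---|
| free end | any | none |
| straight | head to tail | $v$ |
| bend | head to tail | $u+v$ |
| T | both arms in and stem out, or the reverse | one arm reversed: $u$; stem reversed: $2u+2v$ |
| four islands | Type 1 | Type 2: $2u$; Type 3: $2u+v$; Type 4: $4u+4v$ |

As usual, Type 1 alternates in and out, Type 2 comprises the other two-in/two-out states, Type 3 has $|Q|=2$, and Type 4 has $|Q|=4$.

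**Theorem 1.** *Fix a rational $r>0$. For finite layouts, the ground-state problems have the following complexity.*

| Ratio | Finding a ground state | Counting ground states |
|---|---|---|
| $r<1/2$ | polynomial | polynomial |
| $r=1/2$ | polynomial | #P-hard |
| $1/2<r<1$ | NP-hard | #P-hard |
| $r=1$ | polynomial | #P-hard |
| $r>1$ | polynomial | polynomial |

A *terminal* is an island with a free end on the outer face. A finite connected layout with four chosen terminals *realises the ice rule* if the terminal patterns of its ground states are exactly the six with two in and two out.

**Theorem 2.** *(a) For $r<1/2$, no layout realises the ice rule. (b) One layout of 44 islands realises it for every $1/2<r<1$. It has exactly six ground states, and its gap is at least $\Delta=\min(u,v-u)$.*

A *local rule* is a finite list of forbidden finite patterns for colourings of $\mathbb Z^2$ with finitely many colours. Its set $X$ of allowed colourings is a subshift of finite type, and $h(X)$ denotes its entropy per site.

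**Theorem 3.** *From any local rule with $X\ne\emptyset$ one can construct a periodic layout, independent of the couplings, with the following property. For every $1/2<r<1$, its ground states, taken up to global reversal, are in bijection with $X$. The bijection is local, with one site of $X$ per supercell. The residual entropy per supercell is $h(X)$.*

Ground states of these infinite layouts are defined in §6.1.

## 3 Methods

### 3.1 Colours and Wedges

Colour an island black if it agrees with a fixed Type 1 state of the full lattice, and white otherwise. A perpendicular pair is bad exactly when its colours differ.

A *wedge* is the angle between two consecutive islands at a vertex with at least two islands. Each wedge belongs to one vertex and one face. Mark a wedge if its islands differ in colour.

For a connected layout, the islands and wedges are the nodes and edges of a connected plane graph, and the marks form a cut of that graph. Hence states up to global reversal correspond bijectively to markings that are even at every vertex and on every face. This is Toulouse's parity argument [20], used for these arrays in [8,13].

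### 3.2 Matchgates

Consider a planar network whose edges may be marked. Each node has a weight $f_S$ depending on the set $S$ of its marked legs, and $f_S=0$ for odd $|S|$. The value of the network is the sum, over markings, of the product of the weights. I use two standard facts [21,22].

**(M1)** With at most three legs, every such weight is a *matchgate*. With four legs in cyclic order, it is a matchgate if and only if

$$
f_\emptyset f_{1234}-f_{12}f_{34}+f_{13}f_{24}-f_{14}f_{23}=0. \tag{2}
$$

**(M2)** A planar network of matchgates with open legs on its outer face is itself a matchgate. The value of a closed network can be computed in polynomial time by a Pfaffian.

Equation (2) is the free-fermion condition [23]. An even-parity constraint on any number of legs is a chain of three-legged ones, so it too is a matchgate. Passing from spins to marks in this way is familiar in planar constraint problems [24].

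## 4 Free Fermions below the Threshold

The Boltzmann weights of a four-island vertex violate (2) whenever $J_2>0$. However, for $v<u$ the Type 4 vertex is avoided so strongly that its weight can be changed to repair the identity.

**Lemma 1.** *Let $0<v<u$. Define $H^*$ by lowering the Type 4 energy from $4u+4v$ to $4u$. In any finite layout, no minimiser of $H^*$ contains a Type 4 vertex.*

*Proof.* The vertices and plaquette centres together form a square grid rotated by $45^\circ$. In this proof only, use its coordinates $(i,j)$, with vertices at even $i+j$. Each unit square, or *tile*, has one island site as a diagonal, and so is black, white or empty. Then

$$
H^*=uB+v\sum_x c_x^*,
$$

where $B$ counts the sides separating black from white, and $c^*=c$ except that $c^*=0$ when $|Q|=4$.

Reversing a fully occupied rectangle of one colour has three effects.

1. Each unit side of its perimeter changes $B$ by $+1$, $0$ or $-1$, according as the tile outside has the same colour, is empty, or has the opposite colour.
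2. Charges change only at its corners. At any other vertex, the reversed islands form in–out pairs.
3. At a corner that is a vertex, $c^*$ rises by at most 2. It rises by 2 only if three islands meet there and all their perpendicular pairs are bad afterwards.

Suppose that a minimiser has a Type 4 vertex at the origin, so that the four surrounding tiles form a chequerboard. Consider the positive $j$ axis. Let $k\ge1$ be maximal such that each of the columns $[-1,0]\times[0,k]$ and $C=[0,1]\times[0,k]$ is fully occupied and of one colour. Call the tile immediately above a column its *successor*. Exactly one top corner $w$ of $C$ is a vertex. The same definitions and arguments apply to the other column and the other half-axes.

*Step 1: no successor has the opposite colour to its column.* Suppose that the successor of $C$ does, and reverse $C$. Its left, bottom and top contribute $-(k+2)$ to $\delta B$, and its right contributes at most $k$. At the origin $c^*$ rises by 1. At $w$ it rises by at most 1, since the pair across the top of $C$ is no longer bad. Hence $\delta H^*\le-2u+2v<0$, a contradiction.

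By maximality of $k$, each half-axis therefore has a column whose successor is empty.

*Step 2: such a column supplies a favourable rectangle.* Call a quadrant *good* if it contains an occupied rectangle of one colour, with a corner at the origin, whose reversal lowers $H^*$ when the change in $c^*$ at the origin is ignored. I claim that if the successor of $C$ is empty, then the first quadrant is good.

Reversing $C$ gives $\delta B\le-1$. Since $v<u$, this suffices unless $\delta B=-1$ and $c_w^*$ rises by 2. In that case $\delta B=-1$ forces the whole column $C'=[1,2]\times[0,k]$ to have the colour of $C$.

Moreover $w\ne(0,k)$, because the reversal repairs a bad pair at $(0,k)$. So $w=(1,k)$ and $k$ is odd. By effect 3, the tile above $C'$ is occupied and has the opposite colour to $C'$.

Now reverse $C\cup C'$ instead. Its left and right together contribute at most 0 to $\delta B$, and its top contributes $-1$. The tile below $C$ contributes $-1$. By Step 1 for the positive $i$ axis, the tile below $C'$ is empty or has the colour of the tile below $C$, so it contributes at most 0. Thus $\delta B\le-2$.

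Since $k$ is odd, the only corner other than the origin that is a vertex is $(2,0)$. The change in energy is therefore at most $-2u+2v<0$, which proves the claim.

*Step 3.* Each half-axis borders a good quadrant, so some two opposite quadrants are good. Reverse both of their rectangles. They meet only at the origin, which changes from Type 4 to Type 1 and so keeps $c^*=0$. The two negative changes add, contradicting minimality. ∎

Since $H\ge H^*$, with equality when there is no Type 4 vertex, the two energies have the same minimum $E_0$. Every state containing a Type 4 vertex has $H^*>E_0$.

**Proof of Theorem 1 for $r<1/2$.** Components are independent, so take a connected layout with $N$ vertices. Give each vertex state the weight $p^bq^c$, except that Type 4 receives $2p^4q^2-p^4$. In terms of marked wedges, a four-island vertex then has

$$
f_\emptyset=1,\qquad f_{12}=f_{23}=f_{34}=f_{14}=p^2q,\qquad f_{13}=f_{24}=p^2,\qquad f_{1234}=2p^4q^2-p^4.
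$$

These weights satisfy (2). All other vertices, and the parity constraints on faces, are matchgates by (M1). The sum $P(p,q)$ over states is twice the value of this planar network. It has degree at most $4N$ in each variable, so (M2) and interpolation give all its coefficients in polynomial time.

Put $p=t^u$ and $q=t^v$. A state without Type 4 vertices contributes $t^H$. Any other state contributes only powers at least $H^*>E_0$. Therefore

$$
P(t^u,t^v)=G\,t^{E_0}+\text{higher powers}, \tag{3}
$$

where $G$ is the number of ground states.

Fixing the mark on a wedge inserts a two-legged matchgate. The coefficient of $t^{E_0}$ then counts the ground states consistent with that choice. Fixing the marks one by one finds a ground state. ∎

**Proof of Theorem 2(a).** The four terminals divide the outer face into four sectors. Give each sector its own parity node, with one open leg. That leg is marked exactly when the two terminals bounding the sector differ in colour.

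By (M2), the resulting weights obey (2). As in (3), the coefficient of $t^{2E_0}$ shows that the numbers $G_S$ of ground states with marked sectors $S$ also obey (2).

Each of the four products in (2) pairs a terminal pattern with the pattern obtained by reversing terminals 1 and 3. This operation exchanges the two Type 2 patterns, up to global reversal. It also exchanges Type 1 with Type 4, and sends Type 3 to Type 3. A layout realising the ice rule would therefore make exactly one product non-zero, which is impossible. ∎

## 5 Lieb's Ice and its Monopoles

Return to ordinary lattice coordinates. The *ice cell* consists of the following four paths and their images under quarter-turns about the origin:

- a spoke, $(0,0),(1,0),(1,1),(2,1)$;
- an arc, $(2,1),(2,2),(1,2),(0,2),(-1,2)$;
- a brace, $(0,2),(0,3),(-1,3),(-1,2)$;
- a terminal, $(-1,3),(-1,4)$.

```
            o
            |
            +---+
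            |   |
        +---+---+---+---+
        |   |    F1     |
        +   +---+   +---+---+---o
        |  F2   |   |   |   |
    +---+   +---*---+   +---+
    |   |   |   |   F4  |
o---+---+---+   +---+   +
        |     F3    |   |
        +---+---+---+---+
                |   |
                +---+
                    |
                    o
```

*Figure 1. The ice cell. Each segment is one island, the star is the origin, and the circles are the free ends of the terminals.*

Its bounded faces are four unit squares and four larger faces $F_1,\dots,F_4$.

**Proof of Theorem 2(b).** Call a wedge *broken* if its mark differs from that in the lowest state of its vertex. The lowest state is of one colour at every vertex except a straight one. Each $F_i$ has exactly one straight vertex on its boundary, so it contains an odd number of broken wedges. Each unit square contains an even number.

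Let $n_x$ count the broken wedges at $x$ that lie in $F_1\cup\dots\cup F_4$. Then $\sum_xn_x$ is even and at least 4. Up to rotation, the excited vertex states are as follows.

| Vertex | State | $\varepsilon$ | $n$ |
|---|---|---|---|
| $(0,0)$ | Type 2; 3; 4 | $2u$; $2u+v$; $4u+4v$ | $2$; $2$; $4$ |
| $(1,0)$, $(1,1)$ | excited | $u+v$ | $2$ |
| $(2,1)$ | Type 2; 3; 4 | $2u$; $2u+v$; $4u+4v$ | $1$; $\le2$; $2$ |
| $(2,2)$ | excited | $u+v$ | $1$ |
| $(1,2)$ | excited | $v$ | $1$ |
| $(0,2)$ | arm reversed; stem reversed | $u$; $2u+2v$ | $1$; $0$ |
| $(0,3)$, $(-1,3)$ | excited | $\ge u$ | $0$ |

For $v>u$, every entry has $\varepsilon-un=0$ or $\varepsilon-un\ge\Delta$. Now

$$
H-4u=\sum_x(\varepsilon_x-un_x)+u\Big(\sum_xn_x-4\Big). \tag{4}
$$

So either $H=4u$ or $H\ge4u+\Delta$.

If $H=4u$, the only possible excitations are Type 2 at the centre, and a reversed arm at $(0,2)$ or its images. Start from any state of the centre and require all vertices other than these five to have $\varepsilon=0$. This fixes every island uniquely and consistently. The islands of each unit square circulate, and each terminal points outwards exactly when its spoke does.

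In this state, the T at $(0,2)$ has energy 0 if the central pair bounding $F_1$ is bad, and energy $u$ otherwise. The same holds for the other three faces. Hence

$$
H=(ub_0+vc_0)+u(4-b_0)=4u+vc_0, \tag{5}
$$

where $b_0$ and $c_0$ refer to the centre. The ground states are exactly the six with $c_0=0$. ∎

Now repeat the cell with translations $(7,2)$ and $(-2,7)$. Facing terminals coincide, while the cell bodies, which are translates of a subset of $[-3,3]^2$, remain disjoint. The terminals become the arrows of a square lattice, and the states with energy $4u$ in every cell are exactly Lieb's ice states, each occurring once.

There are 42 islands per cell. By [2], the residual entropy per island is

$$
\frac{S_0}{k_{\rm B}}=\frac1{42}\cdot\frac32\ln\frac43=\frac1{28}\ln\frac43
\qquad\text{for all }\tfrac12<r<1.
$$

Reversing a directed path of terminals, and resetting the cells along it, leaves a Type 3 centre at each end. By (5), this monopole pair costs $2v$ at any separation. Its Dirac string has no energetic tension.

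## 6 From Array Geometry to Arbitrary Rules

### 6.1 Wires, Crossings and Logic

A *network* consists of $M$ ice cells joined by lattice paths, or *wires*, which may branch at T vertices. Its energy is at least $4uM$. Call a state *perfect* if every cell has energy $4u$ and every other vertex has $\varepsilon=0$. For $1/2<r<1$, every failure of one of these conditions costs at least $\Delta$.

Whenever perfect states exist, they are the ground states of a finite network. I take them as the ground states of a periodic network too. A translation-invariant measure then minimises the energy density exactly when it is supported on them.

In a perfect state, each wire carries one variable $x=\pm1$. A T entered through its stem copies the variable onto both arms. A T whose stem ends freely inverts the variable between its arms, and the stem is then determined. An ice cell can therefore impose any equation

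$$
\pm x_i\pm x_j\pm x_k\pm x_l=0. \tag{6}
$$

Wires can also cross. Place two cells side by side, joined by a wire $x_M$, with outer wires $x_W$ and $x_E$. Feed both cells with $x_N$ from above and $x_S$ from below. This arrangement is planar. Choose the signs so that

$$
x_N+x_S+x_M+x_W=0,\qquad x_N+x_S-x_M-x_E=0.
$$

If $x_N=x_S$, the first equation forces $x_M=-x_N$ and the second forces $x_M=x_N$. So the solutions are exactly those with $x_S=-x_N$ and $x_W=x_E=-x_M$. With one inverter this is a crossing, and its internal state is unique.

Given any finite system of equations (6), draw a vertical wire for each variable and four horizontal wires leading to a cell for each equation. Replace intersections by crossings. This produces, in polynomial time, a network whose perfect states correspond bijectively to the solutions.

To perform logic, choose a reference variable $x_0$ and call $x$ true when $x=x_0$. Negation is a change of sign, and $x+x-x_0-x_0=0$ forces $x$ to be true. The equation $x_0+x+y+z=0$ says that exactly one of $x,y,z$ is true; abbreviate it as $[x,y,z]$. Consider

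$$
[C,D,\neg A],\qquad[C,D',\neg B],\qquad[D,D',D''].
$$

For truth values in $\{0,1\}$, these read $C+D=A$, $C+D'=B$ and $D+D'+D''=1$. Each $(A,B)$ has exactly one extension, and it has $C=AB$. We have proved the following.

**Lemma 2.** *Let $1/2<r<1$. Every Boolean circuit can be converted in polynomial time into a network, independent of $r$, whose perfect states up to reversal correspond bijectively to the accepted inputs.*

**Proof of Theorem 1 for $1/2<r<1$.** A ground state has energy $4uM$ exactly when the circuit is satisfiable, which gives NP-hardness. For counting, first modify the circuit to accept one extra input, so that perfect states exist. If the original circuit accepts $m$ inputs, the network has $2(m+1)$ ground states. ∎

**Proof of Theorem 3.** By the standard recoding into overlapping blocks, $X$ is equivalent to the set of tilings by a finite set of Wang tiles. Each tile is specified by four edge labels, and abutting labels must agree. Encode the labels as binary words.

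Apply Lemma 2 to a circuit that accepts four words exactly when they form a tile. Place the network in a large square. Using branches and crossings, lead each word and a copy of $x_0$ to the appropriate side, at matching positions on opposite sides. Repeat this supercell periodically.

In a perfect state, $x_0$ is the same everywhere, each supercell holds a tile, and abutting labels agree. Conversely, a tiling and a value of $x_0$ determine every island locally. This is the required bijection. The entropy statement is proved in §7. ∎

Three consequences follow throughout $1/2<r<1$.

- Some periodic layouts have no periodic ground state, since aperiodic Wang tile sets exist [25].
- It is undecidable whether a periodic network has ground-state energy $4uM$ per supercell, where $M$ is the number of cells in a supercell. Indeed, tileability is undecidable [25]. If no tiling exists, some finite square cannot be tiled, and every such block of supercells costs at least $\Delta$ extra.
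- Every non-negative infimum of a computable sequence of rationals is a residual entropy per supercell, since these are exactly the entropies of local rules [26]. Some of these numbers are uncomputable.

### 6.2 The Remaining Ratios

**The case $r=1/2$.** Here $u=v$, and all energies are multiples of $u$. Lowering $v$ to $u(1-1/(5N))$ lowers each energy by less than $u$. A ground state of the perturbed problem, found as in §4, is therefore a ground state of the original one.

For counting, return to (4), whose terms are still non-negative. Two further excitations now have $\varepsilon=un$: the spoke bends and the straight vertices. A ground state of the cell supplies exactly one broken wedge to each $F_i$, by the following means:

- the straight vertex or the T of that face, in two ways (parity on the unit square fixes which arm is reversed);
- a spoke bend, serving two adjacent faces, in two ways;
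- a Type 2 centre, serving two opposite faces, used at most once.

Every such choice meets the parity conditions of §3.1. Two consecutive terminals have the same colour exactly when the face between them is served by the first means.

The number $f$ of ground states with a given terminal pattern is thus $2^4$, $2^2$, $2\cdot2^2$ or $2\cdot2^2$, for Types 1, 2, 3 and 4 respectively. That is, $f=(16,4,8,8)$.

Since $f>0$ everywhere, any assignment of the wire variables extends to a perfect state. The number of ground states of a network is then $\sum\prod f$, with the sum over variables and the product over cells. Every planar Boolean counting constraint problem with constraint $f$ arises in this way. To see this, replace each variable by a tree of T vertices and use an orthogonal grid drawing [27].

Cai and Fu [28] proved that this problem is #P-hard unless one of three exceptions holds:

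1. $f$ is affine, which requires its non-zero values to have equal modulus.
2. $f$ is of product type, which for positive $f$ requires it to be a product of one-variable functions.
3. The Hadamard transform $\hat f_S=\sum_sf(s)\prod_{i\in S}s_i$ is a matchgate.

The first fails at once. The second fails because a positive product invariant under global reversal is constant. For the third, $\hat f/8$ equals $16$ on $\emptyset$, $-2$ on adjacent pairs, $4$ on opposite pairs, and $0$ on $1234$. The left side of (2) is then $0-4+16-4\ne0$. Counting is therefore #P-hard.

**The cases $r\ge1$.** Here $u\le0<u+v$. Link every collinear pair, and also the two islands at every bend. This partitions the layout into paths and cycles. Orienting each of them head to tail minimises every vertex energy in the table of §2.

For $r>1$ these are the only minimisers, so the degeneracy is $2$ raised to the number of paths and cycles. For $r=1$, take an orthogonal drawing of a planar 4-regular graph. Its ground states are the Eulerian orientations of that graph, and counting these is #P-hard [29]. This completes Theorem 1. ∎

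## 7 From Vertex Energies to Real Magnetostatics

Model an island of length $\ell$ as a dumbbell of unit poles, with lattice constant $a$ and $y=(\ell/a)^2$. Summing the four Coulomb terms for each pair gives

$$
J_1=\frac{2\sqrt2}{a}\left(\frac1{1-y}-\frac1{\sqrt{1+y}}\right),\qquad J_2=\frac2a\,\frac{y}{1-y}.
$$

The ratio $r$ tends to $\sqrt2/3\approx0.47$ for point dipoles and to $1/\sqrt2$ as the gaps close. It equals $1/2$ only at the smaller root of $2y^2-(2\sqrt2-1)y+3-2\sqrt2=0$, where $\ell/a\approx0.33$.

The threshold thus lies within the range of ordinary designs. The 400 nm islands on a 550 nm lattice used in [11] give $r\approx0.60$ on this estimate, inside the universal window.

Further-neighbour couplings will generally split the degeneracies found above. They can, however, be made weak relative to $\Delta$.

**Theorem 4.** *Take a layout from Theorem 3, or the periodic ice array of §5 with $X$ the set of ice states. Include all Coulomb interactions between the dumbbells, and put $g=a-\ell$. In the limit*

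$$
1/a\ll k_{\rm B}T\ll1/g,
$$

*the entropy per supercell of every translation-invariant equilibrium state tends to $h(X)$. Every limit of such states is a measure of maximal entropy on the perfect states.*

*Proof.* Poles at the same vertex give the energy $H$, with $J_1=\sqrt2/g$ and $J_2=1/g$. Thus $r=1/\sqrt2$.

Let $W$ contain the remaining interactions between distinct islands. For $g\le a/2$, the poles involved are at least $a/2$ apart. Islands at a large distance $R$ interact as $O(a^2/R^3)$, which is summable in the plane. So the mean $w(\mu)$ of $W$ per supercell satisfies $|w(\mu)|\le K/a$ for every invariant measure $\mu$, with $K$ depending only on the layout.

Write the mean excess of $H$ over its perfect value as $e(\mu)/g$ per supercell. The functional $e$ is continuous, non-negative and independent of $g$. It vanishes exactly on measures supported on perfect states.

An equilibrium state maximises $s-\beta e/g-\beta w$, where $s$ is the entropy per supercell and $\beta=1/k_{\rm B}T$ [30]. Comparing it with a measure of entropy $h(X)$ on the perfect states gives

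$$
s(\mu)\ge h(X)+\frac\beta g\,e(\mu)-\frac{2K\beta}a.
$$

Here $s$ is bounded, $\beta/g\to\infty$ and $\beta/a\to0$. Hence $e(\mu)\to0$ and $\liminf s(\mu)\ge h(X)$. Every limit measure is supported on perfect states, so upper semicontinuity of entropy [30] gives $\limsup s(\mu)\le h(X)$, and shows that each limit has entropy $h(X)$. ∎

The same argument with $W=0$ and $T\to0$, at any fixed $1/2<r<1$, proves the entropy statement of Theorem 3.

## 8 Outlook

Theorems 1–3 concern the vertex model, and Theorem 4 describes a temperature window. None of them asserts a residual entropy at absolute zero with the dipolar tails included. The hardness results concern worst-case layouts, so they do not by themselves explain the glassiness of random ones [11]. Nor do they say how quickly a designed array will thermalise.

The simplest experimental test is an isolated ice cell, which fits in a single magnetic micrograph. Theorem 2 predicts six equally populated ground states over a range of island spacings, up to corrections from further neighbours. It would be useful to know how far below 44 islands such a cell can go, and whether other parent lattices have a threshold of their own. On the square lattice, once the collinear coupling exceeds half the perpendicular one, the stencil can carry any message.

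## References

1. L. Pauling, J. Am. Chem. Soc. **57**, 2680 (1935).
2. E. H. Lieb, Phys. Rev. **162**, 162 (1967).
3. R. F. Wang *et al.*, Nature **439**, 303 (2006).
4. C. H. Marrows, *Experimental studies of artificial spin ice*, arXiv:1611.00744.
5. G. Möller and R. Moessner, Phys. Rev. Lett. **96**, 237202 (2006).
6. Y. Perrin, B. Canals and N. Rougemaille, Nature **540**, 410 (2016).
7. E. Östman *et al.*, Nat. Phys. **14**, 375 (2018).
8. M. J. Morrison, T. R. Nelson and C. Nisoli, New J. Phys. **15**, 045009 (2013).
9. G.-W. Chern, M. J. Morrison and C. Nisoli, Phys. Rev. Lett. **111**, 177201 (2013).
10. Y. Lao *et al.*, Nat. Phys. **14**, 723 (2018).
11. D. Crater *et al.*, arXiv:2604.05132.
12. *Exact residual entropy of the monotile artificial spin ice and the sign of Pauling's error*, arXiv:2612.06383.
13. E. Weightman and S. Coates, arXiv:2612.14789.
14. I. Bieche, R. Maynard, R. Rammal and J. P. Uhry, J. Phys. A **13**, 2553 (1980).
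15. F. Barahona, J. Phys. A **15**, 3241 (1982).
16. M. Gu and Á. Perales, arXiv:1204.1084.
17. G. De las Cuevas and T. S. Cubitt, Science **351**, 1180 (2016).
18. F. Caravelli and C. Nisoli, arXiv:1810.09190.
19. J. Choi, S. Yoo, C. Kim, H. Y. Kwon and C. Won, arXiv:2610.41277.
20. G. Toulouse, Commun. Phys. **2**, 115 (1977).
21. L. G. Valiant, SIAM J. Comput. **37**, 1565 (2008).
22. J.-Y. Cai and A. Gorenstein, Theory Comput. **10**, 167 (2014).
23. C. Fan and F. Y. Wu, Phys. Rev. B **2**, 723 (1970).
24. Z. Dvořák and M. Kupec, *On planar Boolean CSP*, Proc. ICALP (2015).
25. R. Berger, Mem. Amer. Math. Soc. **66** (1966).
26. M. Hochman and T. Meyerovitch, Ann. Math. **171**, 2011 (2010).
27. R. Tamassia, SIAM J. Comput. **16**, 421 (1987).
28. J.-Y. Cai and Z. Fu, *Holographic algorithm with matchgates is universal for planar #CSP over Boolean domain*, arXiv:1603.07046.
29. H. Guo and T. Williams, *The complexity of planar Boolean #CSP with complex weights*, Proc. ICALP (2013).
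30. D. Ruelle, *Thermodynamic Formalism*, 2nd edn (Cambridge University Press, 2004).
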